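\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fE}{\mathsf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\hspace{0.2cm}}

\title{A bound on the critical temperature of the dilute 2D Bose gas without the Bogoliubov approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the full many-body Hamiltonian of a dilute 2D Bose gas with density $\rho$ and scattering length $a$, we prove that correlations decay exponentially down to the temperature $4\pi\rho/\ln(\xi_0/4\pi b)$, where $b=1/|\ln(\rho a^2)|$ and $\xi_0>0$ is universal. This bounds the Kosterlitz--Thouless temperature from above by an expression of the predicted form, with a constant in the logarithm. That form had been obtained only from approximations and simulations. In the best earlier rigorous bound, the place of $\xi_0$ is taken by a quantity that vanishes in the dilute limit.
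\end{abstract}

\section{Introduction}

A homogeneous 2D Bose gas has no condensate at positive temperature \cite{Hoh}. With repulsive interactions it is nevertheless expected to undergo a Kosterlitz--Thouless transition \cite{KT}, at which the decay of correlations changes from exponential to algebraic. At what temperature does this happen?

For a dilute gas the small parameter is $b=1/|\ln(\rho a^2)|$. Popov \cite{Pop} and Fisher and Hohenberg \cite{FH} predicted $T_{\rm c}\approx4\pi\rho/\ln(1/b)$, in units $\hbar=2m=k_B=1$. Since $\ln(1/b)$ is a double logarithm, a factor inside it matters, and the refined prediction is
\begin{equation}\label{pred}
T_{\rm c}\approx\frac{4\pi\rho}{\ln(\xi/4\pi b)} .
\end{equation}
Simulations of a classical field give $\xi\approx380$ \cite{PRS}. Napi\'orkowski, Reuvers and Solovej \cite{NRS} derived \eqref{pred} analytically, with $\xi=14.4$ for potentials with $\widehat V(0)\approx8\pi b$. They worked in a variational form of the Bogoliubov approximation \cite{CS}, which admits only quasi-free states with a condensate. Such a restriction bounds the free energy of the gas, but it gives no inequality for its critical temperature.

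Less is known about the Hamiltonian itself. Seiringer and Ueltschi \cite{SU} proved exponential decay for
\begin{equation}\label{SU}
4\pi\rho/T\le\ln(1/b)-O(\ln\ln(1/b)).
\end{equation}
This confirms the leading order as an upper bound on $T_{\rm c}$, but it misses \eqref{pred} by a diverging term. To our knowledge it is still the best result in 2D. Nam, Nguyen, Stuhl and Suhov \cite{NNSS} recently refined the method in 3D. The expansions of the free energy \cite{DMS,MS,HJ} and the derivation of $\phi^4_2$ theory on a torus \cite{FKSS} do not give decay of correlations uniformly in the volume.

Both \cite{SU} and \cite{NNSS} obtain decay by comparison with the ideal gas, which is possible only for chemical potentials $\mu<0$. Hartree--Fock theory places the transition at a positive $\mu$ of order $Tb\ln(1/b)$, and it suggests that the loss in \eqref{SU} is the price of stopping at $\mu=0$.

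In this paper we take the Hartree--Fock shift into account rigorously and remove the diverging term. The result is
\begin{equation}\label{main}
T_{\rm c}\le\frac{4\pi\rho}{\ln(\xi_0/4\pi b)}
\end{equation}
with a universal $\xi_0>0$. Thus one half of \eqref{pred} holds, up to the value of the constant, with no approximation and for every radial repulsive potential of finite range. We do not compute $\xi_0$, and we prove no lower bound on $T_{\rm c}$.

\section{Set-up}

We consider bosons in a square $\Lambda\subset\mathbb R^2$ with Dirichlet boundary conditions and Hamiltonian
\begin{equation}
H_N=-\sum_{i=1}^N\Delta_i+\sum_{i<j}V(x_i-x_j).
\end{equation}
The potential $V:\mathbb R^2\to[0,\infty]$ is measurable and radial, vanishes for $|x|>R$, and is not zero almost everywhere. Unbounded potentials, such as hard discs, are understood as monotone limits of $\min(V,j)$. The \textit{scattering length} $0<a\le R$ is defined by \cite{LY}
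\begin{equation}\label{scat}
\min\Big\{\int_{|x|<r}2|\nabla\varphi|^2+V\varphi^2\ :\ \varphi=1\text{ on }|x|=r\Big\}=\frac{4\pi}{\ln(r/a)}\qquad(r>R).
\end{equation}

We use the grand canonical Gibbs state at temperature $T$ and at any chemical potential $\mu$ for which the partition function is finite. Its \textit{one-particle density matrix} is $\gamma(x,y)=\langle a^\dagger(x)a(y)\rangle$. Its density $\rho=|\Lambda|^{-1}\int_\Lambda\gamma(x,x)dx$ is increasing in $\mu$.

As in \cite{SU}, we consider temperatures at which the thermal wavelength exceeds $R$. By an upper bound on $T_{\rm c}$ we mean a temperature above which $\gamma$ decays exponentially, uniformly in the volume.

\section{Model}

We work with the exact representation of the gas by Brownian loops \cite{Gin}. By scaling we may take $T=1$, and we put $z=e^\mu$. Let $p_t(x)=(4\pi t)^{-1}e^{-|x|^2/4t}$, and let $W^n_{xy}$ be the Wiener measure on paths from $x$ to $y$ in time $n$, with mass $p_n(x-y)$. Loops of length $k$ carry the measure $m_k=\int W^k_{xx}\,dx$. We write $\fE$ for the expectation over independent \textit{free} (unconditioned) Brownian motions with generator $\Delta$.

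A \textit{leg} is a path of duration 1, so a path $\omega$ of length $n$ consists of legs $\omega_1,\dots,\omega_n$. The \textit{collision weight} of two legs is
\begin{equation}
f(\ell,\ell')=1-\exp\Big(-\int_0^1V(\ell(s)-\ell'(s))\,ds\Big).
\end{equation}
For a finite family $X$ of legs, such as a path or a collection of loops, let
\begin{equation}
S(X)=\prod_{\{\ell,\ell'\}\subset X}(1-f(\ell,\ell')),\qquad
\psi_X(\ell)=\prod_{\ell'\in X}(1-f(\ell,\ell')).
\end{equation}
An \textit{obstacle} is any measurable function $\phi$ from legs to $[0,1]$, and $\phi(X)=\prod_{\ell\in X}\phi(\ell)$. Examples are $\psi_X$ and the indicator $\phi_\Lambda$ that a leg stays in $\Lambda$.

For $\phi\le\phi_\Lambda$ and $0\le n\le\infty$, the gas of loops of length at most $n$ has partition function
\begin{equation}\label{Z}
Z_n(\phi)=\sum_{N\ge0}\frac1{N!}\int\nu_n^{\otimes N}(d\cL)\,\phi(\cL)S(\cL),\qquad \nu_n=\sum_{1\le k\le n}\frac{z^k}{k}m_k .
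\end{equation}
The physical partition function is $Z_\infty(\phi_\Lambda)$, and it bounds all the others. Let $\E_{n,\phi}$ be the expectation defined by \eqref{Z}. The weight of an additional path is
\begin{equation}
w_n(\omega|\phi)=\phi(\omega)S(\omega)\,\E_{n,\phi}[\psi_\cL(\omega)]=\phi(\omega)S(\omega)\frac{Z_n(\phi\psi_\omega)}{Z_n(\phi)}\in[0,1].
\end{equation}
The Feynman--Kac formula \cite{Gin} states that
\begin{equation}\label{FK}
\gamma(x,y)=\sum_{n\ge1}z^n\Gamma_n^{\phi_\Lambda}(x,y),\qquad
\Gamma^\phi_n(x,y)=\int W^n_{xy}(d\omega)\,w_\infty(\omega|\phi).
\end{equation}

We need three identities. Let $\cL_k$, $\cL_{>k}$ and $\cL_{\ge k}$ denote the loops of $\cL$ with the indicated lengths, and put $\phi_k=\phi\,\psi_{\cL_{>k}}$. For a concatenation $\omega\omega'$ and for $k\le n$,
\begin{align}
w_n(\omega\omega'|\phi)&=w_n(\omega|\phi)\,w_n(\omega'|\phi\psi_\omega),\label{cocycle}\\
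w_n(\omega|\phi)&=\E_{n,\phi}[w_k(\omega|\phi_k)],\label{cond}\\
\E_{n,\phi}\sum_{L\in\cL_k}\sum_{r=1}^kh(L^{(r)},\cL_{\ge k}\setminus L)&=z^k\,\E_{n,\phi}\int m_k(dL)\,w_{k-1}(L|\phi_{k-1})\,h(L,\cL_{\ge k}).\label{GNZ}
\end{align}
Here $h\ge0$, and $L^{(r)}$ is $L$ started at its $r$th leg. The first identity is immediate. The second holds because, given $\cL_{>k}$, the other loops are distributed according to $\E_{k,\phi_k}$. The third is the Georgii--Nguyen--Zessin identity \cite{NZ}. It follows by singling out one loop in \eqref{Z} and then conditioning on $\cL_{\ge k}$.

\section{Results}

It is convenient to measure diluteness by $b_T=1/|\ln(Ta^2)|$.

\begin{theorem}\label{thm}
There are universal constants $\xi_0,C>0$ with the following property. Let $TR^2<1$ and $|\Lambda|\ge1/(Tb_T)$. If the density of the Gibbs state satisfies
\begin{equation}\label{hyp}
\rho\le\frac{T}{4\pi}\ln\Big(\frac{\xi_0}{4\pi b_T}\Big),
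\end{equation}
then, with $r_0=CT^{-1/2}e^{2\pi\rho/T}$,
\begin{equation}\label{decay}
0\le\gamma(x,y)\le CT\,e^{-|x-y|/r_0}\qquad\text{for all }x,y\in\Lambda\text{ with }|x-y|\ge r_0 .
\end{equation}
\end{theorem}

To obtain \eqref{main}, let $\rho a^2<1$, and let $T$ be so small, depending only on $V$, that $TR^2<1$ and $\ln(\xi_0/4\pi b_T)\ge4\pi$. If $\rho\le T$, then \eqref{hyp} holds. If $\rho>T$, then $b_T<b$, so \eqref{hyp} follows from $4\pi\rho\le T\ln(\xi_0/4\pi b)$.

The constants do not depend on $V$. The theorem therefore covers hard discs as well as finite-range potentials in the soft regime $\widehat V(0)\approx8\pi b$ of \cite{NRS}.

\section{Proof of Theorem \ref{thm}}

We keep $T=1$ and put $\eps=8\pi b_T$, which is the minimum \eqref{scat} for $r=1$. We shall fix a small universal $c_0\le1$. The constants $C$, and those implied by $O(\cdot)$, are universal and independent of $c_0$.

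\step{Outline.} We define \textit{exchange} and \textit{direct} collision rates at scale $k$ by
\begin{equation}
e_k=\fE f(\omega_1,\omega_{k+1}),\qquad g_k(\ell)=\int m_k(dL)f(\ell,L_1),\qquad\bar g_k=\fE g_k(\omega_1).
\end{equation}
The sum $\lambda_K=\sum_{k\le K}(e_k+\bar g_k)$ plays the role of the Hartree--Fock shift. The main estimate says that, on paths of length at most $K$, the interaction acts as a killing at rate $\lambda_K$, whatever obstacle is present.

\begin{proposition}\label{prop}
Let $K\ge1$ be an integer, $\lambda=\lambda_K$, and assume
\begin{equation}\label{range}
\eps K\le c_0,\qquad 3\le K(\lambda-\mu)\le7 .
\end{equation}
Then for $1\le n\le K$, all $x,y$, and all obstacles $\chi$ and $\phi\le\phi_\Lambda$,
\begin{equation}\label{key}
\Big|\int W^n_{xy}(d\omega)\,\chi(\omega)\big(e^{\lambda n}w_n(\omega|\phi)-\phi(\omega)\big)\Big|\le(n/K)^{1/2}\,p_{2n}(x-y).
\end{equation}
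\end{proposition}

Step 1 contains estimates for Brownian paths. In Step 2 we prove \eqref{key} by induction on $n$, replacing the collisions at each scale $k$ by their mean. The error made at scale $k$ is smaller than the mean by a factor $(k/n)^{1/4}$. The larger scales amplify it by only $(en/k)^{Cc_0}$, so the errors can be summed. This balance is familiar from the renormalization arguments of Nelson \cite{Nel} and Varadhan \cite{Var}.

In Step 3 we treat the past of a long path as part of the obstacle. This turns \eqref{key} into a finite-size criterion for decay, in the spirit of \cite{Sim}. The passage from $\mu$ to $\rho$ by a lower bound on the density follows \cite{SU}.

\step{Step 1a.} We start with two legs. Define
\begin{equation}
\sigma(\ell,\ell')=\int f(\ell,\ell'+v)\,dv,\qquad\kappa(\ell)=\fE_{\ell'}\sigma(\ell,\ell'),\qquad u(v)=\fE f(\ell,\ell'+v),
\end{equation}
where the free legs start at 0. The functions $\sigma$, $\kappa$ and $g_k$ depend only on the \textit{shapes} of the legs, that is, on their increments. Writing $\|\cdot\|_2$ for the norm in $L^2(\fE)$, we claim
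\begin{equation}\label{two}
\|\kappa\|_2\le\|\sigma\|_2\le C\eps,\qquad\int u^2\le C\eps^2 .
\end{equation}

By monotone convergence we may replace $V$ by $\min(V,j)$, which does not increase the minimum \eqref{scat}. The difference $X=\ell-\ell'$ has generator $2\Delta$. Let $u_t(v)=1-\fE\exp(-\int_0^tV(X_s+v)ds)$ and $U=\int_0^\infty e^{-t}u_t\,dt$. Since $u_t$ increases with $t$, we have $u=u_1\le eU$. Moreover $(1-2\Delta)U=V(1-U)\ge0$. Hence $U$ minimizes
\[
\int2|\nabla U|^2+U^2+V(1-U)^2,
\]
and the minimum is $\int V(1-U)$. As a trial function take $1-\varphi$, with $\varphi$ the minimizer in \eqref{scat} for $r=1$, extended by zero outside the unit disc. The Poincar\'e inequality on the disc gives $\int V(1-U)\le2\eps$. The kernel of $(1-2\Delta)^{-1}$ lies in $L^1\cap L^2$. Therefore $\fE\sigma=\int u\le C\eps$ and $\int u^2\le C\eps^2$.

For the second moment of $\sigma$ we use Khas'minskii's argument \cite{Kha}. Let $\sigma_{[s,t]}$ be $\sigma$ with the time integral restricted to $[s,t]$. Then $\sigma-\sigma_{[0,t]}\le\sigma_{[t,1]}$. The right side is independent of the path up to time $t$ and has mean at most $\fE\sigma$. Thus
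\[
\fE\sigma^2=2\,\fE\int_0^1(\sigma-\sigma_{[0,t]})\,d\sigma_{[0,t]}\le2(\fE\sigma)^2 .
\]
Jensen's inequality gives $\|\kappa\|_2\le\|\sigma\|_2$, which completes \eqref{two}.

\step{Step 1b.} Next we estimate collisions along a bridge. Fix $n\le c_0/\eps$ and $x,y$. Let $P=W^n_{xy}/p_n(0)$, which has mass $|P|=e^{-|x-y|^2/4n}\le1$. The following fact is used repeatedly:
\begin{equation}\label{dom}
\text{under $P$, the increments during a total time $t<n$ have density at most $\tfrac{n}{n-t}$}
\end{equation}
with respect to their free law.

We localize collisions in time, as in \cite{SU,NNSS}. We have $f\le f^1+f^2+f^3$, where $f^j$ contains only the $j$th third of the time integral. To bound the integral of one or two factors $f$, we may thus fix a third for each factor. A factor then depends on two \textit{pieces} of duration $1/3$.

Integrate out the rest of the paths. The pieces then have independent free shapes and Lebesgue-distributed positions. Each \textit{gap} of duration $t$ between consecutive pieces, or between a piece and an endpoint of $\omega$, carries a kernel $p_t$, with $p_0$ a delta function.

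We view this as a graph. Its vertices are the pieces and a \textit{root}, which stands for both endpoints of $\omega$. Its edges are the gaps and the collisions. To \textit{delete} a gap is to bound its kernel by $p_t(0)=1/(4\pi t)$. Once the remaining edges form a spanning tree, the positions can be integrated from the leaves inwards. Each gap then gives 1 and each collision gives at most $\sigma$.

For one collision, this yields
\begin{equation}\label{one}
e_k\le\frac{C\eps}k,\quad g_k(\ell)\le\frac{C\kappa(\ell)}k,\quad\int f(\omega_j,\omega_{j+k})\,dP\le\frac{C\eps n}{k(n+1-k)},\quad\int\kappa(\omega_j)\,dP\le C\eps .
\end{equation}
For the first three bounds, delete the gap of duration $k-1/3$. For the third, also delete the longer of the two outer gaps. For the last, apply \eqref{dom} to each third of $\omega_j$.

For $1\le k\le n$ we put
\begin{equation}
\eta=(k/n)^{1/4},\qquad\delta_k=\frac{\eps n}{k}\,\eta .
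\end{equation}
When $k\le n/100$ we also put $M=\lceil\sqrt{kn}\,\rceil$, so that $10k\le M\le n/9$, $k/M\le\eta^2$ and $M\le2n\eta^2$. We call $i$ \textit{interior} if $2M<i\le n-2M$. Its \textit{window} is $J_i=\{i-M,\dots,i+k+M\}$. We mark one collision by passing to the measures
\begin{equation}
Q_i=f(\omega_i,\omega_{i+k})\,P(d\omega),\qquad Q_i'=f(\omega_i,L_1)\,P(d\omega)\,m_k(dL).
\end{equation}

Now let $4\le k\le n/100$ and let $i$ be interior. Arrange the legs of $\omega$ and the root on a circle, and the legs of $L$ on a second circle in the case of $Q_i'$. Identifying the two marked legs gives a figure eight in both cases. Let $\beta$ be any other pair of legs, $f_\beta$ its collision weight, and $D_\beta\ge1$ the graph distance between its legs in the figure eight. We claim
\begin{equation}\label{eight}
\int f_\beta\,dQ_i\le\frac{C\eps^2}{kD_\beta},\qquad\int f_\beta\,dQ_i'\le\frac{C\eps^2}{kD_\beta}.
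\end{equation}

There are at most five gaps. Those on the circle through the root have total duration at least $n/2$, and those on the other circle at least $k-1$. Delete the longest gap on each circle. Together with the factor $1/p_n(0)$ in $P$, this costs $C/k$. Without the collision $\beta$, the graph is now a spanning tree. The two pieces of $\beta$ are joined in this tree by a path with at most three gaps. If these have total duration $t$, then $D_\beta\le t+3$.

If $t>0$, then $t\ge1/3$, so one gap on the path has duration at least $D_\beta/30$. Delete it. The collision $\beta$ reconnects the tree, and \eqref{eight} follows from \eqref{two} and the Cauchy--Schwarz inequality.

If $t=0$, then $D_\beta\le3$. A gap of duration zero joins pieces from different thirds, or joins a piece to the root. The marked pieces do not touch the root, the two pieces of $\beta$ cannot both touch it, and two different thirds are adjacent on one side only. So the pieces of $\beta$ either both directly follow the marked pieces or both directly precede them. Glue the adjacent pieces and treat the two collisions as one edge. By the Markov property at the junction, this edge gives $\int u_{1/3}^2\le\int u^2\le C\eps^2$. This proves \eqref{eight}.

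We shall sum \eqref{eight} over two families of unmarked pairs. The family $\mathcal B_i$ consists of the pairs $(\omega_j,\omega_{j'})$ with $j\in J_i$ and $|j-j'|\ge k$. The family $\mathcal B_i'$ consists of the pairs $(\omega_j,L_r)$ and $(L_1,L_r)$.

A given leg has a bounded number of legs at each distance. So the pairs with $D_\beta\ge k$ contribute at most $CM\ln(n/k)$ to $\sum1/D_\beta$ in either family. The pairs $(L_1,L_r)$ contribute at most $k$. Any other pair with $D_\beta<k$ is joined by a shortest path through the crossing, because $J_i$ is at distance at least $k$ from the root. There are at most $CD$ such pairs at distance $D$, so they contribute at most $Ck$. Since $\eps M\ln(n/k)\le C\eta$, we obtain
\begin{equation}\label{pairs}
\sum_{\beta\in\mathcal B_i}\int f_\beta\,dQ_i+\sum_{\beta\in\mathcal B'_i}\int f_\beta\,dQ'_i\le\frac{C\delta_k}{n}.
\end{equation}

\step{Step 1c.} We now show that a surviving path rarely meets the obstacle near the marked collision. For $4\le k\le n/100$ and every obstacle $\theta$,
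\begin{equation}\label{obst}
\sum_{i\text{ interior}}\Big[\int\theta(\omega_{J_i^c})\big(1-\theta(\omega_{J_i})\big)dQ_i+\int\theta(\omega)\big(1-\theta(L)\big)dQ'_i\Big]\le C\delta_k .
\end{equation}

Time reversal maps obstacles to obstacles, so it suffices to sum over $M<i\le n/2$. We keep only those factors $\theta(\omega_j)$ in front that precede the window. The window ends before time $3n/4$. By \eqref{dom} we may replace $P$ by the free law from $x$, at the cost of a factor 4.

Condition on the path up to the start of the window, and let $x_i$ be its position there. Let $q(x_i)$ be the mean of $1-\theta(\omega')$ for a free path $\omega'$ of length $2M$ from $x_i$. Below, $\langle\cdot\rangle$ denotes integration over the window, and over $L$ if present, weighted by the marked factor $f$. We claim
\begin{equation}\label{local}
\langle1-\theta(\omega_{J_i})\rangle\le\frac{C\eps}k\big(\sqrt{q(x_i)}+\eta\big),\qquad\langle1-\theta(L)\rangle\le\frac{C\eps}k\big(\sqrt{q(x_i)}+\eta\big)
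\end{equation}
in the two cases, respectively.

Cut $\omega_i,\dots,\omega_{i+k}$, respectively $L_1,\dots,L_k$, into two halves of consecutive legs. Each half contains at least $k/4$ consecutive unmarked legs. Let $H\ge0$ be a function of the shape of one half, and in the second case also of the shape of $\omega_i$. Integrate out the unmarked legs of the other half and bound their heat kernel by $C/k$. Integrating over the relative position of the marked legs then turns $f$ into $\sigma$. Hence
\begin{equation}\label{shape}
\langle H\rangle\le\frac Ck\,\fE[\sigma H]\le\frac{C\eps}k\|H\|_2 .
\end{equation}

Let $\zeta$ be one of the halves. Write $\zeta=x_i+Y+v+\hat\zeta$, where $Y$ is the displacement over the first $M$ legs of the window, $v$ is the starting point of $\zeta$ relative to $\omega_i(0)$, and $\hat\zeta$ is its shape. The vector $Y$ has density $p_M$ and is independent of $f$, $v$ and $\hat\zeta$. Therefore
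\[
\fE_Y[1-\theta(\zeta)]\le H(\hat\zeta)+\frac{C|v|}{\sqrt M},\qquad H(\hat\zeta)=\fE_Y[1-\theta(x_i+Y+\hat\zeta)].
\]
Since $0\le H\le1$, we have $\|H\|_2^2\le\fE H\le q(x_i)$. Where $f>0$, the marked legs come within distance 1 of each other. So $|v|$ is at most 1 plus the diameters of $\omega_i$ and of the two halves, and \eqref{shape} gives $\langle|v|\rangle\le C\eps/\sqrt k$. Thus $\langle1-\theta(\zeta)\rangle$ obeys the bound in \eqref{local}.

In the first case two more parts of the window remain. The last $M$ legs are treated in the same way, their shape being independent of $f$. The first $M$ legs are independent of $f$ and contribute at most $e_kq(x_i)$. Since $1-\theta$ is subadditive over the parts, \eqref{local} follows.

Finally, let $\Theta_j=\prod_{j'\le j}\theta(\omega_{j'})$, which decreases with $j$. The Markov property and telescoping give
\[
\sum_i\fE[\Theta_{i-M-1}\,q(x_i)]=\sum_i\fE[\Theta_{i-M-1}-\Theta_{i+M-1}]\le2M .
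\]
By Cauchy--Schwarz, $\sum_i\fE[\Theta_{i-M-1}\sqrt{q(x_i)}]\le\sqrt{2Mn}\le2n\eta$. Together with \eqref{local}, this proves \eqref{obst}.

\step{Step 2a.} We turn to Proposition \ref{prop}. Fix $n\le K$ and assume \eqref{key} for all smaller lengths. Write $\E=\E_{n,\phi}$ and $S_k(\omega)=\prod_{j-i>k}(1-f(\omega_i,\omega_j))$, and define
\begin{equation}
A_k=\E\int\chi\,\phi_k\,S_k\,dP,\qquad B_k=\E\int\chi\,\phi_k\,S_{k-1}\,dP .
\end{equation}
Then $0\le A_{k-1}\le B_k\le A_k\le|P|$. The two ends of this sequence are the quantities compared in \eqref{key}:
\[
A_0=\int\chi\,w_n(\cdot|\phi)\,dP,\qquad A_n=\int\chi\phi\,dP .
\]
We shall use, for $f_\alpha\in[0,1]$,
\begin{equation}\label{sand}
\sum_\alpha f_\alpha\prod_{\beta\ne\alpha}(1-f_\beta)\le1-\prod_\alpha(1-f_\alpha)\le\sum_\alpha f_\alpha .
\end{equation}

The exchange collisions satisfy
\begin{equation}\label{exch}
1_{k\ge4}\,ne_kB_k-C\delta_k\le A_k-B_k\le ne_kA_k+C\delta_k .
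\end{equation}
For $k>n/100$ all terms are $O(\delta_k)$ by \eqref{one}, so let $k\le n/100$. Fix $\cL$ and put $\theta=\chi\phi_k$. Let $G=\theta S_k$ for the upper bound and $G=\theta S_{k-1}$ for the lower bound. Let $G_i'$ be $G$ without the factor $1-f(\omega_i,\omega_{i+k})$, if that factor is present. By \eqref{sand}, $\sum_i\int G_i'\,dQ_i$ bounds $\int\theta(S_k-S_{k-1})dP$ from above in the first case and from below in the second. The indices that are not interior contribute $O(M\eps/k)=O(\delta_k)$.

For interior $i$, let $G_i$ be $G$ without all factors that involve a leg in $J_i$. We make three replacements:
\[
\int G_i'\,dQ_i\ \longrightarrow\ \int G_i\,dQ_i\ \longrightarrow\ e_k\int G_i\,dP\ \longrightarrow\ e_k\int G\,dP .
\]

For the first, note that
\begin{equation}\label{GG}
0\le G_i-G_i'\le\theta(\omega_{J_i^c})\big(1-\theta(\omega_{J_i})\big)+\sum_{\beta\in\mathcal B_i}f_\beta .
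\end{equation}
So this replacement increases the integral, which is all the upper bound needs. For $k\ge4$, the total increase is $O(\delta_k)$ by \eqref{pairs} and \eqref{obst}.

For the second, integrate out the window. Under $e_kP$ this gives the kernel $e_kp_{2M+k+1}$. Under $Q_i$ it gives $\fE[f\,p_{2M}(\cdot-d)]$, where $d$ is the displacement over $\omega_i,\dots,\omega_{i+k}$. The two kernels differ in $L^1$ by at most
\[
CM^{-1/2}\,\fE\big[f\,(|d|+\sqrt k)\big]\le C\eps\eta/k .
\]
Here we used $\fE[f|d|]\le C\eps/k$. To see this, fix a third. When the two pieces collide, $|d|$ is bounded by a function of the increments outside the gap between them, and this function has norm at most $C$. Deleting the gap and using \eqref{two} gives the bound. The legs outside the window contribute a factor at most $p_{n-|J_i|}(0)/p_n(0)\le2$. So the second replacement costs $O(\delta_k)$ in total.

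For the third, $G_i-G$ obeys \eqref{GG} with the marked pair added to the sum. By telescoping, the first terms on the right add up to at most $|J_i|\le3M$. By \eqref{one}, the sum over pairs has $P$-integral at most $C\eps M\ln(n/k)\le C\eta$. The total cost is at most $Ce_k(M+n\eta)=O(\delta_k)$.

There are $n-4M$ interior indices, so averaging over $\cL$ proves \eqref{exch}.

\step{Step 2b.} The direct collisions satisfy
\begin{equation}\label{dir}
1_{k\ge4}\,n\bar g_kA_{k-1}-C\delta_k\le B_k-A_{k-1}\le n\bar g_kB_k+C\delta_k .
\end{equation}
This is where the induction hypothesis enters. By \eqref{one} we have $0\le\lambda\le CK^{-1/2}$. With \eqref{range}, this gives $z^ke^{-\lambda(k-1)}=1+O(\eta)$.

For $2\le k\le n$, write a loop as $L=L_1L'$, where $L'$ is a bridge of length $k-1$ with measure $W(dL')$. By \eqref{cocycle} and by \eqref{key} for length $k-1$, for all obstacles $\chi'$ and $\phi'\le\phi_\Lambda$,
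\begin{equation}\label{ind}
z^k\!\int\! W(dL')\chi'(L')\,w_{k-1}(L|\phi')=w_{k-1}(L_1|\phi')\Big[\int\! W(dL')\,(\chi'\phi'\psi_{L_1})(L')+O(\eta/k)\Big].
\end{equation}
Integrating against $f(\ell,L_1)$ gives
\begin{equation}\label{I}
I_k(\ell|\phi'):=z^k\int m_k(dL)f(\ell,L_1)\,w_{k-1}(L|\phi')\le g_k(\ell)+\frac{C\eta}k\kappa(\ell)\le\frac Ck\kappa(\ell).
\end{equation}
This also holds for $k=1$, because $w_0\le1$ and $z\le1+C\eta$.

Now $B_k-A_{k-1}=\E\int\chi\phi_kS_{k-1}(1-\psi_{\cL_k})\,dP$. The upper bound in \eqref{sand} and the identity \eqref{GNZ} give
\[
B_k-A_{k-1}\le\E\int\chi\phi_kS_{k-1}\sum_iI_k(\omega_i|\phi_{k-1})\,dP .
\]
For $k>n/100$ this is $O(\delta_k)$ by \eqref{I} and \eqref{one}, and \eqref{dir} follows. So let $k\le n/100$. Under the free law, the $g_k(\omega_i)$ are independent and have norm at most $C\eps/k$. Applying \eqref{dom} to each half of $\omega$ gives
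\begin{equation}\label{conc}
\int\Big|\sum_i\big(g_k(\omega_i)-\bar g_k\big)\Big|\,dP\le\frac{C\eps\sqrt n}{k}\le C\delta_k ,
\end{equation}
and the same holds for the sum over interior $i$. With \eqref{I}, this proves the upper bound in \eqref{dir}.

For the lower bound let $k\ge4$, and put $\theta=\phi_{k-1}$ and $G=\chi\theta S_{k-1}$. Use the lower bound in \eqref{sand}, keeping only collisions with interior legs $\omega_i$. Then apply \eqref{GNZ}, followed by \eqref{ind} with $\chi'=\psi_\omega$. The result is
\[
B_k-A_{k-1}\ge\E\sum_{i\text{ interior}}\int G(\omega)\,w_{k-1}(L_1|\theta)\,\theta(L')\prod_{\beta\in\mathcal B_i'}(1-f_\beta)\,dQ_i'-C\delta_k .
\]
By \eqref{sand}, \eqref{GNZ} and \eqref{I} for the lengths below $k$, we have $w_{k-1}(L_1|\theta)\ge\theta(L_1)-Ck\kappa(L_1)$. Since $G\le\theta(\omega)$, the integrand is at least
\[
G(\omega)-\theta(\omega)\big(1-\theta(L)\big)-\sum_{\beta\in\mathcal B'_i}f_\beta-Ck\kappa(L_1).
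\]
By \eqref{conc}, the first term gives $n\bar g_kA_{k-1}+O(\delta_k)$. The next two give $O(\delta_k)$ by \eqref{obst} and \eqref{pairs}. For the last, $\int\kappa(L_1)dQ_i'\le Ck^{-1}\fE[\sigma\kappa]\le C\eps^2/k$, and $n\eps^2\le\delta_k$. This proves \eqref{dir}.

\step{Step 2c.} We now sum over the scales. Let $t_k=n(e_k+\bar g_k)\le C\eps n/k$, which is at most $1/2$ if $c_0$ is small. Adding \eqref{exch} and \eqref{dir} and using $A_{k-1}\le B_k\le A_k$ gives
\[
(1-t_k)A_k-C\delta_k\le A_{k-1}\le(1+1_{k\ge4}t_k)^{-1}A_k+C\delta_k .
\]
Hence there are numbers $0\le s_k\le2t_k$ with
\[
A_{k-1}=e^{-s_k}A_k+O(\delta_k),\qquad|s_k-t_k|\le C\eps n/k^2 .
\]

Let $k_j=\lfloor2^{-j}n\rfloor$ and $\tau_j=\sum_{k_{j+1}<k\le k_j}s_k\le Cc_0$. Iterating over one dyadic block, and also using $0\le A_k\le|P|$, we get
\[
|A_{k_{j+1}}-e^{-\tau_j}A_{k_j}|\le\min\{C\eps n2^{-j/4},|P|\}\le C\sqrt{\eps n|P|}\;2^{-j/8}.
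\]
For small $c_0$ we have $e^{\tau_0+\dots+\tau_j}\le2^{(j+1)/16}$. Multiplying by $e^{\tau_0+\dots+\tau_j}$ and summing over $j$ therefore gives
\[
\big|e^{s_1+\dots+s_n}A_0-A_n\big|\le C\sqrt{\eps n|P|}.
\]
Moreover,
\[
\Big|\lambda n-\sum_{k\le n}s_k\Big|\le C\eps n\ln(eK/n)\le Cc_0(n/K)^{1/2}.
\]
It follows that $|e^{\lambda n}A_0-A_n|\le C(c_0|P|\,n/K)^{1/2}$. Now multiply by $p_n(0)$ and use $p_n(0)|P|^{1/2}=2p_{2n}(x-y)$. This gives \eqref{key} with an additional factor $C\sqrt{c_0}$. Since $C$ depends on neither $n$ nor $c_0$, we can fix $c_0$ so that this factor is at most 1. The induction closes, and Proposition \ref{prop} is proved.

\step{Step 3a.} We deduce decay, still assuming \eqref{range}. By \eqref{cond} and \eqref{key}, for $n\le K$ and every $\phi\le\phi_\Lambda$,
\[
e^{\lambda n}\Gamma^\phi_n(x,y)\le p_n(x-y)+p_{2n}(x-y)\le3p_{2n}(x-y).
\]
Cut a longer path into parts of length at most $K$, use \eqref{cocycle}, and integrate starting from the last part. Because the bound is uniform in the obstacle, we get $e^{\lambda n}\Gamma_n^\phi\le3^{\lceil n/K\rceil}p_{2n}$ for all $n$. Since $\lambda-\mu\ge3/K$,
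\begin{equation}\label{long}
z^n\Gamma^\phi_n(x,y)\le3e^{-n/K}p_{2n}(x-y)\qquad(n\ge1).
\end{equation}
For $r=|x-y|\ge\sqrt K$ we have
\[
\frac nK+\frac{r^2}{8n}\ge\frac r{\sqrt{8K}}+\frac n{2K}+\frac K{16n}.
\]
The sum $\sum_nn^{-1}e^{-n/2K-K/16n}$ is bounded uniformly in $K$. So \eqref{FK} gives
\begin{equation}\label{decayK}
\gamma(x,y)\le Ce^{-|x-y|/\sqrt{8K}}\qquad(|x-y|\ge\sqrt K).
\end{equation}

\step{Step 3b.} Under the same assumption we bound the density from below. Let $n\le K$, $\phi=\phi_\Lambda$ and $\E=\E_{\infty,\phi}$. By \eqref{cond} and \eqref{key},
\[
e^{\lambda n}\Gamma_n^\phi(x,y)\ge\int W^n_{xy}(d\omega)\,\phi(\omega)\,\E[\psi_{\cL_{>n}}(\omega)]-(n/K)^{1/2}p_n(0).
\]
By \eqref{sand}, \eqref{GNZ} and \eqref{cond},
\[
\E[1-\psi_{\cL_{>n}}(\omega)]\le\sum_i\sum_{k>n}z^k\int m_k(dL)f(\omega_i,L_1)\,w_\infty(L|\phi).
\]
Apply \eqref{cocycle} and then \eqref{long} to the last $k-1$ legs of $L$. This bounds the right side by
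\[
C\sum_i\kappa(\omega_i)\sum_{k>n}\frac{e^{-k/K}}k\le C\ln(eK/n)\sum_i\kappa(\omega_i).
\]
Using \eqref{one} and $\lambda-\mu\le7/K$, we conclude that
\begin{equation}\label{low}
z^n\Gamma_n^\phi(x,y)\ge\int W^n_{xy}(d\omega)\,\phi_\Lambda(\omega)-C(n/K)^{1/2}p_n(0).
\end{equation}

A loop through $x$ can leave $\Lambda$ only if $x$ is within its diameter of the boundary. The average of $\int\phi_\Lambda\,dW^n_{xx}$ over $x\in\Lambda$ is therefore at least $p_n(0)(1-C\sqrt{n/|\Lambda|})$. Since $|\Lambda|\ge1/b_T\ge K$, summing \eqref{low} over $n\le K$ gives
\begin{equation}\label{dens}
4\pi\rho\ge\sum_{n\le K}\frac{1-C(n/K)^{1/2}}n\ge\ln K-C_0
\end{equation}
with a universal $C_0\ge0$.

\step{Step 3c.} We set $\xi_0=c_0e^{-C_0}/8$. Then \eqref{hyp} reads $4\pi\rho\le\ln(c_0/4\eps)-C_0$. In particular $c_0/\eps\ge4$, and $K_*=\lfloor c_0/\eps\rfloor$ satisfies $4\pi\rho<\ln K_*-C_0$.

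Let $\mu_K=\lambda_K-3/K$. If $\mu\ge\mu_{K_*}$, then \eqref{dens} at $\mu_{K_*}$ and the monotonicity of the density give $4\pi\rho\ge\ln K_*-C_0$, a contradiction. So there is a smallest $K\le K_*$ with $\mu\le\mu_K$.

If $K\ge2$, then
\[
\frac3K\le\lambda_K-\mu<e_K+\bar g_K+\frac3{K-1}\le\frac7K
\]
for small $c_0$. Thus \eqref{range} holds, and we have \eqref{decayK} and \eqref{dens}. If $K=1$, then $\mu\le-2$. In that case \eqref{long}, and hence \eqref{decayK}, follows from $\Gamma^\phi_n\le p_n$, while \eqref{dens} is trivial.

In both cases $K\le e^{C_0+4\pi\rho}$. Inserting this in \eqref{decayK} and undoing the scaling proves \eqref{decay}. \qed

\section{Conclusion and discussion}

We have proved that the dilute 2D Bose gas has exponentially decaying correlations up to a density that is within a universal constant times $T$ of the predicted critical density. The earlier bound \eqref{SU} left a gap of order $T\ln\ln(1/b)$. Our result also shows that the formula obtained in \cite{NRS} from the Bogoliubov approximation is an upper bound for the true critical temperature, once $14.4$ is replaced by a suitable universal constant.

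The theorem does not determine the best $\xi_0$, so it does not decide between $14.4$ and $380$. The proof needs $\eps K$ to be small. It therefore stops where the interaction, after the Hartree--Fock shift has been subtracted, ceases to be a perturbation. Going further would require control of the critical region, and a lower bound on $T_{\rm c}$ would require a proof that the transition occurs at all.

The method is specific to 2D in one respect. The collision rates at scale $k$ are of order $\eps/k$, so their sum grows only logarithmically and amplifies errors by a small power. In 3D the corresponding sum is dominated by the shortest loops. A bound on the shift of $T_{\rm c}$ that is linear in $a\rho^{1/3}$ would need a more accurate treatment of those loops.

\end{document}
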